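\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\begin{document}

\title{Optimal decoherence rates in continuous\\ quantum nondemolition measurements of photon number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cavity mode is coupled dispersively, with a shift $2\gamma$ per photon, to a probe obeying an arbitrary time-independent Lindblad equation. For the two-level probe solved by Onofrio and Viola, the coherence between $n$ and $m$ photons decays at a rate of at most $\gamma|n-m|$. It is shown that a stationary probe whose response contains $N$ exponential modes cannot exceed the rate $\gamma|n-m|\cot(\pi/2N)$. Two schemes are then constructed. The first attains this limit for every $N\ge2$, using an $N$-level atom with the same dispersive coupling. The second uses $d$ levels to destroy all photon-number coherences at once at a rate proportional to $d\gamma$, the optimal order for incoherent probes. Finally, if the coupling is known to relative accuracy $\epsilon$, the best gain over probes of all sizes is shown to be of order $\ln(1/\epsilon)$.
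\end{abstract}
\pacs{03.65.Yz, 03.65.Ta, 42.50.Pq}
\maketitle

\section{Introduction}

Photons stored in a cavity can be counted without being absorbed, by letting them shift the levels of a probe which is then observed \cite{BRUNE}. Such quantum nondemolition (QND) measurements have been performed with Rydberg atoms \cite{GUERLIN} and with superconducting circuits, also in continuous operation \cite{JOHNSON,ESSIG}. The decay of the field coherences sets their speed, since it determines how well any readout can tell two photon numbers apart \cite{MOLMER}. The dispersive shift is a limited resource, and it is natural to ask how fast the decay can be made when the shift is fixed and the probe and the meter are free.

Onofrio and Viola \cite{OV} solved exactly the Lindblad dynamics of a two-level probe whose dipole is continuously measured. With a shift $2\gamma$ per photon, their solution gives a decoherence rate of at most $\gamma|n-m|$ between $n$ and $m$ photons, reached at critical damping. Exact rates are known for other particular probes, including the random telegraph \cite{KUBO} and driven or thermal resonators \cite{GAMBETTA}. The critical point is now understood as a second-order exceptional point, which also optimizes two-mode cooling \cite{COOLING}. Exceptional points of higher order have been studied for their enhanced relaxation \cite{HOLST} and their spectral response \cite{WIERSIG}. To our knowledge, the decoherence rate has not been optimized over the probe itself.

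In this article we carry out that optimization. We prove that a stationary probe with $N$ modes gains at most a factor $\cot(\pi/2N)$ over the best rate of Ref.~\cite{OV}, which is the case $N=2$ (Sec.~II). We give an $N$-level atom that achieves exactly this factor, so that the rate is unbounded at fixed coupling (Sec.~III). We then obtain a gain linear in the number of levels for all pairs of photon numbers simultaneously (Sec.~IV), and determine how much of the gain survives an imperfect knowledge of $\gamma$ (Sec.~V).

The closest mathematical result is due to Davies and Simon \cite{DS}. For an invertible $N\times N$ matrix with $A+A^\dagger\geq0$ they proved that $\operatorname{dist}(0,\operatorname{spec}A)\,\|A^{-1}\|\le\cot(\pi/4N)$. Related estimates have been applied to quantum Markov chains \cite{SZEHR}. Combined with the first step of Sec.~II\,B, their inequality would bound the rate with a constant at least twice the sharp one. We reach the sharp constant through a quadrature formula from the theory of de Branges spaces \cite{BRANGES}, a tool used for a similar extremal problem in Ref.~\cite{CCM}. The probe of Sec.~III is built on the extremal matrix of Ref.~\cite{DS}.

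\section{Dispersive coupling to an arbitrary open probe}

\subsection{General formalism}

The probe has $d$ levels, and the total Hamiltonian is
\begin{equation}
H/\hbar=\omega a^\dagger a+h+2\gamma\,a^\dagger a\,B,\qquad \gamma>0,\quad 0\le B\le1,
\label{HAM}
\end{equation}
where $h$ and $B$ act on the probe. The meter is described by arbitrary probe operators $L_k$:
\begin{equation}
\dot\rho=-\frac i\hbar[H,\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).
\end{equation}
All operators are independent of time, possibly in a rotating frame. The photon distribution is conserved. When the cavity holds $m$ photons, the probe evolves under the Lindblad generator $\cL_m$ with Hamiltonian $h_m=h+2\gamma mB$.

Fix $n>m$ and put $s=\gamma(n-m)$. Apart from the free rotation, the block $\langle n|\rho|m\rangle$ evolves under
\begin{equation}
\cM X=\cL_mX-2isBX .
\end{equation}
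If the probe starts in a state $\rho_P$ uncorrelated with the field, then
\begin{equation}
\rho^{(field)}_{nm}(t)=e^{-i\omega(n-m)t}\,c(t)\,\rho^{(field)}_{nm}(0),\qquad
c(t)=\Tr e^{t\cM}\rho_P=\Tr\big(\rho_P\,e^{t\cT}I\big),
\end{equation}
where $\cT Y=\cL_m^\dagger Y-2isYB$ is the generator in the Heisenberg picture.

The Laplace transform $\tilde c(z)$ of $c(t)$ is rational. We call its poles $\lambda_j=-\Gamma_j+i\nu_j$, $j=1,\dots,N$, repeated according to multiplicity, the \emph{modes} of the response. The \emph{decoherence rate} is $\Gamma=\min_j\Gamma_j$. Its minimum over all preparations $\rho_P$ is the \emph{guaranteed rate} $\Gamma_{nm}=\Gamma_{mn}$.

One elementary estimate will be used twice. Regard $s$ as a complex parameter at fixed $\cL_m$. The map $e^{\tau\cL_m}$ does not increase the trace norm, and left multiplication by $e^{-is\tau(2B-1)}$ increases it by at most a factor $e^{\tau|\im s|}$. The Trotter formula therefore gives
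\begin{equation}
\big\|e^{t(\cM+is)}\rho_P\big\|_1\le e^{t|\im s|}.
\label{TYPE}
\end{equation}

The photon-counting scheme of Ref.~\cite{OV} has $d=2$, $B=\Pi_e=|e\rangle\langle e|$, $h=\omega_{ef}\Pi_e$ and $L=\sqrt\kappa\,\sigma_y/2$. For equal initial populations, the solution found there reads
\begin{equation}
c(t)=e^{-ist-\kappa t/4}\Big(\cos ut+\frac\kappa4\,\frac{\sin ut}{u}\Big),\qquad u=\sqrt{s^2-\kappa^2/16}.
\label{OVSOL}
\end{equation}
Thus $\Gamma=\kappa/4-\re\sqrt{\kappa^2/16-s^2}\le s$, with equality at $\kappa=4s$. The best rate common to all pairs $n\ne m$ is $\gamma$, obtained at $\kappa=4\gamma$. These are the two values we shall improve.

\subsection{Upper bound on the decoherence rate}

Let $\rho_P$ have rank $r$ and be stationary, $\cL_m\rho_P=0$. Let $\Delta B\le1/2$ be the standard deviation of $B$ in this state, and put $v=2s\,\Delta B\le s$. We prove the following statement.

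\emph{If $\Gamma>0$, then $2\le N\le rd$ and}
\begin{equation}
\sum_{j=1}^N\arctan\frac{v}{\Gamma_j}\ \ge\ \frac\pi2 .
\label{ANGLE}
\end{equation}
\emph{In particular,}
\begin{equation}
\Gamma\le v\cot\frac{\pi}{2N}\le\gamma|n-m|\cot\frac\pi{2N}.
\label{BOUND}
\end{equation}

The first step is to show that the Fourier transform of $c(t)$ is a probability density of variance $v^2$. On probe operators define the positive semidefinite form $(X,Y)=\Tr(\rho_PYX^\dagger)$, so that $c(t)=(I,e^{t\cT}I)$. Every Lindblad generator satisfies
\begin{equation}
\cL_m^\dagger(YY^\dagger)-\cL_m^\dagger(Y)Y^\dagger-Y\cL_m^\dagger(Y^\dagger)=\sum_k[L_k,Y^\dagger]^\dagger[L_k,Y^\dagger]\ge0 .
\end{equation}
The first term has zero mean in the stationary state, so $\re(Y,\cL_m^\dagger Y)\le0$. Since $(Y,YB)$ is real,
\begin{equation}
\re(Y,\cT Y)\le0\quad\text{for all }Y.
\label{DISS}
\end{equation}
Hence $e^{t\cT}$ does not increase $(Y,Y)$ and preserves the null space of the form. It acts on the quotient by this null space, which has dimension $rd$, and so $N\le rd$.

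For $\re z>0$ and $Y=(z-\cT)^{-1}I$ we have $\tilde c(z)=((z-\cT)Y,Y)$, whose real part is nonnegative by (\ref{DISS}). As $\Gamma>0$, the function $\tilde c$ is continuous up to the imaginary axis, and
\begin{equation}
f(\nu)=\frac1\pi\re\tilde c(i\nu)\ge0 .
\end{equation}
Subtracting from $B$ its mean multiplies $c(t)$ by a phase, and changes neither $N$ nor the $\Gamma_j$. After this subtraction, stationarity and trace preservation give $c(0)=1$, $\dot c(0)=0$ and $\ddot c(0)=-v^2$. Therefore $\tilde c(z)=z^{-1}-v^2z^{-3}+O(z^{-4})$ and $f(\nu)=O(\nu^{-4})$. If we extend $c$ by $c(-t)=c(t)^*$, Fourier inversion gives $c(t)=\int f(\nu)e^{i\nu t}d\nu$, and so
\begin{equation}
\int f\,d\nu=1,\qquad\int\nu^2f\,d\nu=v^2 .
\label{MOM}
\end{equation}

The second step replaces $f$ by a discrete distribution with the same moments (\ref{MOM}). For real $\nu$ write
\begin{equation}
E(\nu)=\prod_{j=1}^N\big[\Gamma_j-i(\nu-\nu_j)\big]=|E(\nu)|\,e^{-i\theta(\nu)},\qquad
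\theta(\nu)=\sum_{j=1}^N\arctan\frac{\nu-\nu_j}{\Gamma_j}.
\end{equation}
Then $f=R/|E|^2$, where $R$ is a real polynomial of degree at most $2N-4$. Since $f\neq0$, this forces $N\geq2$.

For real $\alpha$ put $e^{i\alpha}E=U-iV$, where $U=|E|\cos(\theta-\alpha)$ and $V=|E|\sin(\theta-\alpha)$ are real polynomials. The phase $\theta$ increases strictly from $-N\pi/2$ to $N\pi/2$. Except for one value of $\alpha$ modulo $\pi$, the polynomial $U$ therefore has degree $N$ and has $N$ simple real zeros $x_k$. At these zeros $U'V=-\theta'|E|^2$.

Let $Q$ be a real polynomial of degree at most $2N-2$. The function $Q/[U(U-iV)]$ has real part $Q/|E|^2$ on the real axis and is $O(\nu^{-2})$ at infinity. It has no poles in the open upper half-plane, because the zeros of $E$ are $\nu_j-i\Gamma_j$. Its principal-value integral is thus $i\pi$ times the sum of its residues at the $x_k$, which gives
\begin{equation}
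\int\frac{Q(\nu)}{|E(\nu)|^2}\,d\nu=\pi\sum_{k=1}^N\frac{Q(x_k)}{\theta'(x_k)\,|E(x_k)|^2}.
\end{equation}
Taking $Q=R$ and $Q=\nu^2R$, we find that the weights $p_k=\pi f(x_k)/\theta'(x_k)\ge0$ obey
\begin{equation}
\sum_kp_k=1,\qquad\sum_kp_kx_k^2=v^2 .
\label{DISCRETE}
\end{equation}

Suppose now that $\theta(v)-\theta(-v)<\pi$. Then $|\theta-\alpha|<\pi/2$ throughout $[-v,v]$ for an open interval of values of $\alpha$, and we may choose one that is not exceptional. For this choice every $|x_k|$ exceeds $v$, which contradicts (\ref{DISCRETE}). Hence $\theta(v)-\theta(-v)\ge\pi$. The contribution of the $j$th mode to this difference is largest when $\nu_j=0$, where it equals $2\arctan(v/\Gamma_j)$. This proves (\ref{ANGLE}), and (\ref{BOUND}) follows from $\Gamma_j\ge\Gamma$.

Every $\cL_m$ has a stationary state, so (\ref{BOUND}) limits the guaranteed rate of every probe. Two classes deserve separate mention. A probe has a \emph{dark state} if $\cL_m$ has a pure stationary state, and then $r=1$. A probe is \emph{incoherent} if $h$ and $B$ are diagonal in some basis and each $L_k$ is a jump between two basis states. In that case $e^{t\cT}I$ stays diagonal, and again $N\le d$. We conclude that
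\begin{equation}
\frac{\Gamma_{nm}}{\gamma|n-m|}\le
\begin{cases}
\cot(\pi/2d)&\text{for dark-state or incoherent probes,}\\[2pt]
\cot(\pi/2d^2)&\text{for all probes.}
\end{cases}
\label{LEVELS}
\end{equation}

A specially chosen nonstationary preparation cannot change the linear growth in $N$. For any $\rho_P$,
\begin{equation}
\Gamma\le\sqrt{e^2-1}\;Ns .
\label{ANYSTATE}
\end{equation}
To see this, assume $\Gamma>0$ and put $\beta=\Gamma/2N$ and $g(t)=e^{-\beta t}\frac{d}{dt}[e^{ist}c(t)]$. The derivative equals $-is\Tr[(2B-1)e^{t(\cM+is)}\rho_P]$, so (\ref{TYPE}) gives $\int_0^\infty|g|^2dt\le s^2/2\beta$. Also $\tilde g(-\beta)=-1$. The poles of $\tilde g$ lie among $N$ points $-a_j$ with $\re a_j\ge\Gamma+\beta$. Thus $g$ can be expanded in the orthonormal Takenaka--Malmquist functions \cite{TM}, whose Laplace transforms are
\begin{equation}
\phi_j(z)=\frac{\sqrt{2\re a_j}}{z+a_j}\prod_{l<j}\frac{z-a_l^*}{z+a_l},\qquad j=1,\dots,N.
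\end{equation}
They satisfy $|\phi_j(-\beta)|^2\le2(\Gamma+\beta)\Gamma^{-2}(1+1/N)^{2(j-1)}$, and the sum over $j$ is at most $(e^2-1)/2\beta$. The Cauchy--Schwarz inequality gives $1\le s^2(e^2-1)/4\beta^2$, which is (\ref{ANYSTATE}).

\section{QND discrimination of two photon numbers via a dark state}

We now show that (\ref{BOUND}) is attained for every $N\geq2$. The interaction is the one of Ref.~\cite{OV}, in which a single level is shifted.

\emph{For every $d\ge2$ and $n>m$ there is a $d$-level dark-state probe, with $B=|e\rangle\langle e|$ and one Lindblad operator, for which}
\begin{equation}
\Gamma_{nm}=\Gamma_d\equiv\gamma(n-m)\cot\frac\pi{2d}.
\label{OPT}
\end{equation}

In an orthonormal basis $|1\rangle,\dots,|d\rangle$, let $S|j\rangle=|j+1\rangle$ for $j<d$ and $S|d\rangle=0$. Put $|w\rangle=\sum_j|j\rangle$ and
\begin{equation}
G=-\Gamma_d\,\frac{1+S}{1-S}=-\Gamma_d\big(1+2S+\dots+2S^{d-1}\big)=-ih_*-\Gamma_d|w\rangle\langle w| .
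\end{equation}
Here $\langle j|h_*|l\rangle=-i\Gamma_d\operatorname{sgn}(j-l)$ is Hermitian. The only eigenvalue of $G$ is $-\Gamma_d$. With $\varphi=\pi/d$, introduce the two vectors
\begin{equation}
\psi_j=(-1)^j\sqrt{2/d}\,\sin\big[(j-\tfrac12)\varphi\big],\qquad
\chi_j=(-1)^j\sqrt{2/d}\,\cos\big[(j-\tfrac12)\varphi\big].
\end{equation}
They are orthonormal, because $\sum_je^{i(2j-1)\varphi}=0$.

Up to the common factor $(-1)^j\sqrt{2/d}$, the $j$th components of $(1+S)\psi$ and $(1-S)\chi$ are $2\cos[(j-1)\varphi]\sin(\varphi/2)$ and $2\cos[(j-1)\varphi]\cos(\varphi/2)$ for $j\ge2$. For $j=1$ they are $\sin(\varphi/2)$ and $\cos(\varphi/2)$. Hence $(1+S)\psi=\tan(\varphi/2)(1-S)\chi$, a case of an identity used in Ref.~\cite{DS}. It follows that
\begin{equation}
G|\psi\rangle=-s|\chi\rangle .
\end{equation}
Then $\Gamma_d|\langle w|\psi\rangle|^2=-\re\langle\psi|G|\psi\rangle=0$, and so $h_*|\psi\rangle=-is|\chi\rangle$.

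The probe is defined by
\begin{equation}
|e\rangle=\frac{|\psi\rangle-i|\chi\rangle}{\sqrt2},\qquad
h=h_*+s-2\gamma n\,\Pi_e,\qquad
L=\sqrt{2\Gamma_d}\,|\psi\rangle\langle w| .
\label{PROBE}
\end{equation}
Its conditional Hamiltonians are $h_n=h_*+s$ and $h_m=h_n-2s\Pi_e$. Since $2s\Pi_e|\psi\rangle=s|\psi\rangle-is|\chi\rangle=h_n|\psi\rangle$, we have
\begin{equation}
h_m|\psi\rangle=0,\qquad L|\psi\rangle=0 .
\end{equation}
Thus $|\psi\rangle$ is dark when the cavity holds $m$ photons.

To find the spectrum of $\cM$, put $G_k=-ih_k-L^\dagger L/2$, so that $G_n=G-is$ and
\begin{equation}
\cM X=G_nX+XG_m^\dagger+2\Gamma_d\langle w|X|w\rangle\,|\psi\rangle\langle\psi| .
\label{TRIANG}
\end{equation}
The operators $|\phi\rangle\langle\psi|$, with $\phi$ arbitrary, form a subspace invariant under the first two terms. The last term vanishes on this subspace and has its range inside it, so it does not affect the spectrum. Each eigenvalue of $\cM$ is therefore the sum of an eigenvalue of $G_n$ and one of $G_m^\dagger$. The former has real part $-\Gamma_d$, and the latter has nonpositive real part. Every preparation thus decoheres the field at a rate of at least $\Gamma_d$. For $\rho_P=|\psi\rangle\langle\psi|$,
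\begin{equation}
c(t)=e^{-ist}\langle\psi|e^{tG}|\psi\rangle
\end{equation}
is $e^{-(\Gamma_d+is)t}$ times a nonzero polynomial of degree less than $d$. This proves (\ref{OPT}). By (\ref{BOUND}) the response has exactly $N=d$ modes.

The gain over Ref.~\cite{OV} is $\sqrt3$ for three levels, $1+\sqrt2$ for four, and asymptotically $2d/\pi$. For the preparation $|\psi\rangle$, the same $c(t)$ results from a continuous measurement of the Hermitian observable $|w\rangle\langle w|/d$ with strength $\kappa=2d\Gamma_d$.

The decoherence corresponds to information that is easy to read. Prepare $|\psi\rangle$, and report $n$ if a jump is detected and $m$ otherwise. With $m$ photons no jump occurs, and with $n$ photons the probability of no jump is $\|e^{tG}\psi\|^2$. The error probability of an ideal detector therefore decays with exponent $2\Gamma_d$. Conversely, $c(t)$ is the overlap of the two conditional states of probe and meter \cite{MOLMER}. For equally likely hypotheses, any readout errs with probability at least $(1-\sqrt{1-|c|^2})/2\ge|c|^2/4$ \cite{HELSTROM}. By (\ref{BOUND}), no $d$-level probe prepared in a dark state has a better error exponent, whatever the readout.

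The gain is already present at times of order $1/s$. For $0<\varrho<1$, conjugation by $D=\operatorname{diag}(\varrho^j)$ sends $S$ to $\varrho S$. Writing an arbitrary vector as $x=(1-\varrho S)z$, we have
\begin{equation}
\re\Big\langle x\Big|\frac{1+\varrho S}{1-\varrho S}\Big|x\Big\rangle=\|z\|^2-\varrho^2\|Sz\|^2\ge\frac{1-\varrho}{1+\varrho}\,\|x\|^2 ,
\label{RANGE}
\end{equation}
and consequently
\begin{equation}
\|e^{tG}\|\le\varrho^{-(d-1)}\exp\Big(-\frac{1-\varrho}{1+\varrho}\,\Gamma_dt\Big).
\end{equation}
Taking $\varrho$ close to $1$ shows that, at any fixed $t>\pi/s$, both the coherence and the error probability are exponentially small in $d$. For comparison, the Mandelstam--Tamm inequality \cite{MT} forbids complete decoherence before $t=\pi/2s$.

Probes without a dark state can use more than $d$ modes, and this already helps for a two-level atom. Choose $h+\gamma(n+m)\Pi_e=(\Omega\sigma_x+s\sigma_z)/2$ and $L=2\sqrt\Gamma\,\Pi_e$, where $\sigma_z=2\Pi_e-1$. The components $x_\mu=e^{ist}\Tr(\sigma_\mu e^{t\cM}\rho_P)$, with $\sigma_0=I$, obey
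\begin{equation}
\dot x_0=-isx_z,\quad \dot x_z=-isx_0+\Omega x_y,\quad \dot x_y=sx_x-\Omega x_z-2\Gamma x_y,\quad \dot x_x=-sx_y-2\Gamma x_x .
\end{equation}
The characteristic polynomial is $(\lambda^2+s^2)[(\lambda+2\Gamma)^2+s^2]+\Omega^2\lambda(\lambda+2\Gamma)$. It equals $(\lambda+\Gamma)^4$ when
\begin{equation}
\Gamma=\sqrt{2+\sqrt5}\;s,\qquad\Omega^2=2(\Gamma^2-s^2).
\label{QUBIT}
\end{equation}
Driving the atom of Ref.~\cite{OV} and measuring its population thus more than doubles the rate. By (\ref{LEVELS}), the best guaranteed rate of a two-level probe lies between $2.058\,s$ and $2.415\,s$.

\section{QND photon counting via an incoherent cycle}

The probes of Sec.~III are tuned to one pair of photon numbers. To dephase an arbitrary field state, a single probe must act on infinitely many pairs. A gain linear in $d$ remains possible.

\emph{For every even $d\ge6$ there is an incoherent $d$-level probe, with $B$ a projector, for which}
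\begin{equation}
\Gamma_{nm}>\frac{\gamma d}{20\pi}\qquad\text{for all }n\ne m .
\label{ALL}
\end{equation}
By (\ref{LEVELS}), every incoherent probe has $\Gamma_{m+1,m}<2\gamma d/\pi$. The rate (\ref{ALL}) is therefore optimal in this class up to a factor of $40$.

Let $d=2M$. The levels are $e_1,\dots,e_M$, on which $B=1$, and $f_1,\dots,f_M$, on which $B=0$. We take $h=0$. Every level is left at the same rate $K$, through jump operators $\sqrt{KP_{aa'}}\,|a'\rangle\langle a|$ with transition probabilities $P_{aa'}$. The probe runs through cycles
\begin{equation}
e_1\to e_2\to\dots\to e_{M-p}\to f_{M-q}\to\dots\to f_2\to f_1\to e_1 ,
\end{equation}
where the integers $p,q\ge0$, with $p+q<M$, have probabilities $w_{pq}$. We choose
\begin{equation}
b=\frac M4,\qquad K=\frac{\gamma b}\pi,\qquad
w_{pq}=\frac{e^{-b}}{Z}\,\frac{b^{p+q}}{(p+q+1)!},\qquad Z=e^{-b}\sum_{k<M}\frac{b^k}{k!}.
\end{equation}
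Markov's inequality for the Poisson distribution gives $Z\ge1-b/M=3/4$.

No further memory is needed to generate these cycles. From $e_{M-p}$ the probe jumps to $f_{M-q}$ with probability $w_{pq}/\sum_{p'\le p}\sum_{q'}w_{p'q'}$, and otherwise it proceeds to the next $e$ level. The idea behind the weights is to move the switch from $e$ to $f$ uniformly over one period $\pi/\gamma$ of the dispersive phase, independently of the duration of the cycle.

Let $\lambda$ be an eigenvalue of $\cT$ on diagonal operators $Y$, and suppose that $\re\lambda\ge-2K/5$. The numbers
\begin{equation}
\xi=\frac{\lambda+K+2is}{K},\qquad\eta=\frac{\lambda+K}{K}
\end{equation}
then have modulus at least $3/5$. The eigenvalue equation states that $\sum_{a'}P_{aa'}Y_{a'}$ equals $\xi Y_a$ on the $e$ levels and $\eta Y_a$ on the $f$ levels. Iterating it until the probe returns to $e_1$ expresses every $Y_a$ as a multiple of $Y_{e_1}$, which is therefore nonzero. One full cycle gives
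\begin{equation}
1=W\equiv\sum_{p+q<M}w_{pq}\,\xi^{p-M}\eta^{q-M}=\frac{e^{-b}}{Z(\xi\eta)^M}\sum_{k<M}A_k,\qquad
A_k=\frac{b^k}{(k+1)!}\sum_{p+q=k}\xi^p\eta^q .
\label{RENEW}
\end{equation}
We show that this is impossible.

Since $b(\xi-\eta)=2\pi i(n-m)$, the complete series vanishes for every $\lambda$ and every $n\ne m$:
\begin{equation}
\sum_{k=0}^\infty A_k=\frac{e^{b\xi}-e^{b\eta}}{b(\xi-\eta)}=0 .
\end{equation}
The sum in (\ref{RENEW}) may therefore be estimated either over $k<M$ or over $k\ge M$. With $\mu=\max(|\xi|,|\eta|)$, we have $|A_k|\le(b\mu)^k/k!$ and $|\xi\eta|\ge3\mu/5$. We use the terms $k<M$ if $\mu\ge4$, and the terms $k\ge M$ if $\mu<4$. In both cases $\mu^{k-M}\le4^{k-M}$ for every term used, and so
\begin{equation}
|W|\le\frac43\,e^{-b}\Big(\frac53\Big)^M\sum_{k=0}^\infty\frac{b^k4^{k-M}}{k!}=\frac43\Big(\frac{5e^{3/4}}{12}\Big)^M .
\end{equation}
As $5e^{3/4}/12<0.9$, the right-hand side is less than $1$ for $M\ge3$. This contradicts (\ref{RENEW}). Every eigenvalue thus has $\re\lambda<-2K/5=-\gamma d/20\pi$, which proves (\ref{ALL}).

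The constant has not been optimized. As it stands, (\ref{ALL}) exceeds the rate $\gamma$ of Ref.~\cite{OV} from $d=64$ onward. In contrast with Sec.~III, the jump times do not depend on the photon number. The information resides in the phases of the state of the meter, and we do not construct a receiver for it.

\section{Calibration errors and experimental comparison}

Both schemes rely on knowing $\gamma$. We now show that any scheme faster than that of Ref.~\cite{OV} must rely on such knowledge. Keep $\cL_m$ and $\rho_P$ fixed, and let the parameter $s$ take an actual value $x$ different from its nominal one. For $m=0$ this is precisely an error in $\gamma$. At fixed $t$, the function $F(x)=e^{ixt}c(t)$ is entire, and (\ref{TYPE}) gives
\begin{equation}
F(0)=1,\qquad|F(x)|\le e^{t|\im x|}.
\end{equation}
These properties hold for any number of levels, any preparation, and even time-dependent $h$ and $L_k$. They allow us to use standard arguments on entire functions \cite{BOAS}, familiar from the design of antenna patterns \cite{MAAS}.

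Suppose first that only a lower bound $|x|\ge s$ is known, the sign being unknown as well. Let $\delta$ be the supremum of $|F|$ on these two real half-lines. In the plane cut along them, $\re\sqrt{s^2-x^2}\ge|\im x|$. Hence $F(x)\exp(-t\sqrt{s^2-x^2})$ is analytic and bounded there, and its boundary values have modulus at most $\delta$. The Phragm\'en--Lindel\"of principle, applied at $x=0$, gives
\begin{equation}
\sup_{x\ \mathrm{real},\ |x|\ge s}|c(t)|\ \ge\ e^{-st}.
\end{equation}
On the same set, Eq.~(\ref{OVSOL}) with $\kappa=4s$ gives $|c(t)|\le(1+st)e^{-st}$. For this task the critically damped scheme of Onofrio and Viola has the best possible rate among probes of all sizes.

Suppose next that $|x-s|\le\epsilon s$, with $0<\epsilon<1$, and let $\delta$ be the maximum of $|F|$ on this interval. The substitution $x=s-\epsilon s(\zeta+1/\zeta)/2$ maps the circle $|\zeta|=1$ onto the interval. The point $x=0$ corresponds to $\zeta_0=(1+\sqrt{1-\epsilon^2})/\epsilon<2/\epsilon$. On the circle $|\zeta|=\mathrm e\,\zeta_0$, with $\mathrm e$ Euler's number, we have $|\im x|\le\mathrm e\,s$. Hadamard's three-circles theorem gives $0\le\ln\delta+\mathrm e\,st\ln\zeta_0$, and therefore
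\begin{equation}
\max_{|x-s|\le\epsilon s}|c(t)|\ \ge\ \exp\big[-\mathrm e\,st\ln(2/\epsilon)\big].
\end{equation}

The probe (\ref{PROBE}) reaches this order. The error adds $-2i(x-s)\Pi_e$ to $G_n$ and leaves the structure of (\ref{TRIANG}) intact. By (\ref{RANGE}) with $\varrho=1/3$, the perturbed eigenvalues of $G_n$ have real part at most $-\Gamma_d/2+2\epsilon s\,3^{d-1}$. For $\epsilon\le1/9$ take $d=\lfloor\log_3(1/\epsilon)\rfloor$. The guaranteed rate is then at least $\Gamma_d/2-2s/3$ on the whole interval. The supremum $\Gamma_\epsilon$ of the rates that can be guaranteed on the interval, over probes of all sizes, therefore satisfies
\begin{equation}
\frac{\ln(1/\epsilon)}{\pi\ln3}-O(1)\ \le\ \frac{\Gamma_\epsilon}{s}\ \le\ \mathrm e\,\ln\frac2\epsilon .
\label{TOL}
\end{equation}

To fix the scales, consider the circuit of Ref.~\cite{ESSIG}, where the probe frequency shifts by $4.9$~MHz per photon. This corresponds to $1/\gamma\simeq65$~ns, the shortest decay time between adjacent photon numbers allowed by (\ref{OVSOL}). With the same shift, the driven atom (\ref{QUBIT}) would give $32$~ns, and no time-independent two-level probe can guarantee less than about $27$~ns. The six-level probe (\ref{PROBE}) would give $17$~ns. These are asymptotic decay times of the ideal model. The experiment itself uses a frequency comb, and time-dependent drives of that kind are subject to the bounds of this Section but not to (\ref{BOUND}). In practice the useful number of levels is limited by the calibration, through (\ref{TOL}), and by the measurement strength $2d\Gamma_d$, which grows as $d^2$.

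\section{Conclusions}

At fixed dispersive coupling, the largest decoherence rate of a stationary probe with $N$ modes is exactly $\gamma|n-m|\cot(\pi/2N)$. The solution of Onofrio and Viola at critical damping is the first member of this family of optima. Every member is realized by an $N$-level atom with one shifted level, and detecting its first jump gives the optimal error exponent among probes of that size prepared in a dark state. A single incoherent probe achieves a rate linear in its number of levels for all photon numbers at once. With a relative calibration error $\epsilon$, the largest possible gain is of order $\ln(1/\epsilon)$.

The optimum at a fixed number of levels remains open for coherent probes without a dark state. Our results place it between $\cot(\pi/2d)$ and $\cot(\pi/2d^2)$, in units of $\gamma|n-m|$, and Eq.~(\ref{QUBIT}) shows that the lower value is exceeded for $d=2$. We do not know whether it grows faster than linearly in $d$.

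\begin{thebibliography}{99}
\bibitem{BRUNE} M. Brune, S. Haroche, J. M. Raimond, L. Davidovich, and N. Zagury, Phys. Rev. A {\bf 45}, 5193 (1992).
\bibitem{GUERLIN} C. Guerlin {\it et al.}, Nature {\bf 448}, 889 (2007).
\bibitem{JOHNSON} B. R. Johnson {\it et al.}, Nat. Phys. {\bf 6}, 663 (2010).
\bibitem{ESSIG} A. Essig {\it et al.}, Phys. Rev. X {\bf 11}, 031045 (2021); arXiv:2001.03217.
\bibitem{MOLMER} K. M{\o}lmer, Phys. Rev. Lett. {\bf 114}, 040401 (2015).
\bibitem{OV} R. Onofrio and L. Viola, Phys. Rev. A {\bf 58}, 69 (1998).
\bibitem{KUBO} P. W. Anderson, J. Phys. Soc. Jpn. {\bf 9}, 316 (1954); R. Kubo, {\it ibid.} {\bf 9}, 935 (1954).
\bibitem{GAMBETTA} J. Gambetta {\it et al.}, Phys. Rev. A {\bf 74}, 042318 (2006); A. A. Clerk and D. W. Utami, {\it ibid.} {\bf 75}, 042302 (2007).
\bibitem{COOLING} {\it Sympathetic cooling at an exceptional point}, arXiv:2612.15413.
\bibitem{HOLST} D. Holst, G. Blasi, and S. Khandelwal, arXiv:2610.26620.
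\bibitem{WIERSIG} J. Wiersig, arXiv:2610.31268.
\bibitem{DS} E. B. Davies and B. Simon, J. Approx. Theory {\bf 141}, 189 (2006); arXiv:math/0603098, Theorems 5.1 and 6.3.
\bibitem{SZEHR} O. Szehr, D. Reeb, and M. M. Wolf, Commun. Math. Phys. {\bf 333}, 565 (2015).
\bibitem{BRANGES} L. de Branges, {\it Hilbert Spaces of Entire Functions} (Prentice-Hall, Englewood Cliffs, 1968).
\bibitem{CCM} E. Carneiro, A. Chirre, and M. B. Milinovich, {\it Hilbert spaces and low-lying zeros of $L$-functions}, arXiv:2109.10844.
\bibitem{TM} {\it Modelling and Identification with Rational Orthogonal Basis Functions}, edited by P. S. C. Heuberger, P. M. J. Van den Hof, and B. Wahlberg (Springer, London, 2005).
\bibitem{HELSTROM} C. W. Helstrom, {\it Quantum Detection and Estimation Theory} (Academic, New York, 1976).
\bibitem{MT} L. Mandelstam and I. Tamm, J. Phys. (USSR) {\bf 9}, 249 (1945).
\bibitem{BOAS} R. P. Boas, {\it Entire Functions} (Academic, New York, 1954).
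\bibitem{MAAS} G. J. van der Maas, J. Appl. Phys. {\bf 25}, 121 (1954).
\end{thebibliography}
\end{document}
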